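\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Tr}[2]{\mathrm{Tr}_{#2}(#1)}
\newcommand{\Ber}[2]{\mathrm{B}_{#2}(#1)}

\title{Forbidding $K_{2,t}$ traces in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,\Tr{F}{r})$ be the largest number of edges in an $n$-vertex $r$-uniform hypergraph that does not contain $F$ as a trace. We prove that for every $t\ge 2$,
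\[\ex(n,\Tr{K_{2,t}}{r})=\Theta_t\big(r^{t-3/2}n^{3/2}\big)\qquad\text{for all } r\ge 2\text{ and } n\ge 2r.\]
For $C_4$ this determines the growth in $r$ of a coefficient that Luo and Spiro asked about, and solves a problem of Wu. The upper bound comes from a refinement of the Sauer--Shelah lemma for uniform hypergraphs. The same refinement classifies the $k$-vertex hypergraphs $F$ for which a uniform hypergraph without an $F$ trace can have order $n^{k-1}$ edges. We also determine, up to a constant depending only on $F$, the largest number of sets of size at most $r$ with no $F$ trace in terms of generalized Tur\'an numbers, for every graph $F$ of minimum degree at least two. Finally, for fixed $r$ and $t\to\infty$, we show that the coefficient of $n^{3/2}$ in $\ex(n,\Tr{K_{2,t}}{r})$ is asymptotic to $t^{r-3/2}/r!$.
\end{abstract}

\section{Introduction}

A \emph{hypergraph} $H$ consists of a finite vertex set $V(H)$ and a family of subsets of $V(H)$, called edges. We identify $H$ with this family, and we allow the empty edge. We call $H$ \emph{$r$-uniform} if all edges have size $r$, and \emph{uniform} if it is $r$-uniform for some $r$. For $S\sub V(H)$ we write $H|_S=\{E\cap S:E\in H\}$. This paper concerns the Tur\'an problem for the following notion of containment.

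\begin{definition}
A hypergraph $H$ \textbf{contains $F$ as a trace} if $V(F)$ can be identified with a set $S\sub V(H)$ in such a way that $F\sub H|_S$. Otherwise $H$ \textbf{has no $F$ trace}.
\end{definition}

We write $\ex(n,\Tr{F}{r})$ for the maximum number of edges in an $n$-vertex $r$-uniform hypergraph with no $F$ trace. We write $\ex(n,\Tr{F}{\le r})$ for the same maximum when all edge sizes up to $r$ are allowed.

Suppose $F$ is a graph. A \emph{Berge $F$} is obtained by enlarging the edges of $F$ to distinct hyperedges in any way, and $\ex(n,\Ber{F}{r})$ denotes the corresponding Tur\'an number. The \emph{generalized Tur\'an number} $\ex(n,K_r,F)$, studied systematically by Alon and Shikhelman~\cite{AS}, is the maximum number of copies of $K_r$ in an $F$-free graph on $n$ vertices. The $r$-cliques of an $F$-free graph contain no Berge $F$, and every $F$ trace is a Berge $F$. Hence
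\begin{equation}\label{eq:chain}
\ex(n,K_r,F)\le \ex(n,\Ber{F}{r})\le \ex(n,\Tr{F}{r}).
\end{equation}

\subsection{Known extremal results for $K_{2,t}$}

The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} gives $\ex(n,K_{2,t})\le \frac12\sqrt{t-1}\,n^{3/2}+\frac n2$. This is asymptotically sharp, by Brown~\cite{brown} and Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} for $t=2$ and by F\"uredi~\cite{furedi} in general. An edge of a $K_{2,t}$-free graph lies in at most $\binom{t-1}{s-2}$ copies of $K_s$, so for $s\ge 2$,
\begin{equation}\label{eq:cliques}
\ex(n,K_s,K_{2,t})\le \frac{t^{s-2}}{s!}\big(\sqrt t\,n^{3/2}+n\big).
\end{equation}

For triple systems, Gerbner, Methuku and Vizer~\cite{GMV} ($t\ge 7$) and Gerbner, Methuku and Palmer~\cite{GMP} ($t\ge4$) proved that $\ex(n,\Ber{K_{2,t}}{3})\sim\frac16(t-1)^{3/2}n^{3/2}$. In higher uniformity, Timmons~\cite{timmons}, building on work with Verstra\"ete~\cite{TV}, constructed linear $r$-uniform hypergraphs with $\Omega(n^{3/2})$ edges and no Berge triangle or Berge $K_{2,2r-3}$.

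\subsection{Known results for forbidden traces}

A set $S$ is \emph{shattered} by $H$ if $H|_S=2^S$. Let $\sh_s(H)$ be the number of shattered sets of size $s$. Pajor's form~\cite{pajor} of the Sauer--Shelah lemma~\cite{sauer,shelah} states that
\begin{equation}\label{eq:pajor}
|H|\le \sum_{s\ge 0}\sh_s(H).
\end{equation}
If $F$ has $k$ vertices and $H$ has no $F$ trace, then no $k$-set is shattered, and so $|H|=O(n^{k-1})$. Anstee and Fleming decided when this order is attained. We call a pair of vertices of a hypergraph
\begin{itemize}
\item[---] \emph{independent} if no edge contains both vertices;
\item[---] \emph{covering} if every edge contains at least one of them;
\item[---] \emph{nested} if the vertices can be named $x,y$ so that every edge containing $x$ also contains $y$.
\end{itemize}

\begin{thm}[Anstee--Fleming~\cite{AF}]\label{thm:AF}
Let $F$ be a hypergraph on $k\ge3$ vertices. If $F$ has an independent pair, a covering pair and a nested pair, then $\ex(n,\Tr{F}{\le n})=O(n^{k-2})$. Otherwise $\ex(n,\Tr{F}{\le n})=\Theta(n^{k-1})$.
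\end{thm}

Traces of graphs in uniform hypergraphs were studied by Mubayi and Zhao~\cite{MZ} and by Sali and Spiro~\cite{SS}. F\"uredi and Luo~\cite{FL} showed that for fixed $F$ and $r$,
\begin{equation}\label{eq:FL}
\ex(n,\Tr{F}{r})=\Theta\Big(\max_{2\le s\le r}\ex(n,K_s,F)\Big),
\end{equation}
with an implied constant of size $r^{O(r)}$. In particular $\ex(n,\Tr{K_{2,t}}{r})$ has order $n^{3/2}$ for fixed $r$ and $t$, and the problem is to understand the coefficient.

Luo and Spiro~\cite{LS} proved that for $r=3$ the coefficient is $(\frac16+o(1))t^{3/2}$ as $t\to\infty$, and that it lies between $\frac12$ and $\frac56$ for $t=2$. Their bounds for small $t$ were improved by Qian and Ge~\cite{QG} and by Gerbner and Picollelli~\cite{GP}. Luo and Spiro closed their paper by asking for the coefficient for $C_4$ when $r\ge4$. The best bounds for large $r$ are recent.

\begin{thm}[Wu~\cite{wu}]\label{thm:wu}
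Let $a_r=\limsup_{n\to\infty}\ex(n,\Tr{C_4}{r})/n^{3/2}$. For every $\ep>0$ there is $C_\ep$ such that for all $r\ge3$,
\[\frac{(r-1)(r-2)}{12r^{3/2}}\le a_r\le C_\ep r^{3/2+\ep}.\]
\end{thm}

Wu left the order of growth of $a_r$ as an open problem. The upper bound is a case of a general theorem in~\cite{wu}: if $F$ has $k$ vertices and $\ex(n,\Tr{F}{r})=O(n^\alpha)$ for each fixed $r$, then $\ex(n,\Tr{F}{r})=O(r^{k-1-\alpha+\ep}n^\alpha)$ with a constant independent of $r$.

\section{New Results}

Our main theorem gives the order of magnitude for $K_{2,t}$ in $n$ and $r$ simultaneously.

\begin{thm}\label{thm:main}
For every $t\ge2$ there are $c_t,C_t>0$ such that for all $r\ge2$ and $n\ge 2r$,
\[c_t\,r^{t-3/2}n^{3/2}\le \ex(n,\Tr{K_{2,t}}{r})\le C_t\,r^{t-3/2}n^{3/2}.\]
\end{thm}

The edge set of $C_4$ is closed under complementation, so replacing $r$ by $n-r$ does not change $\ex(n,\Tr{C_4}{r})$. We therefore obtain the whole range for $C_4$.

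\begin{cor}
For $2\le r\le n-2$ we have
\[\ex(n,\Tr{C_4}{r})=\Theta\big(\min\{r,n-r\}^{1/2}\,n^{3/2}\big),\]
with absolute implied constants. In particular $a_r=\Theta(\sqrt r)$.
\end{cor}

The upper bound rests on the next theorem. It says that for uniform hypergraphs the nested pair in Theorem~\ref{thm:AF} is not needed, however large the uniformity is, and that the top term of~\eqref{eq:pajor} can then be dropped at the cost of a constant factor.

\begin{thm}\label{thm:dich}
Let $F$ be a hypergraph on $k\ge3$ vertices.
\begin{itemize}
\item[(a)] If $F$ has an independent pair and a covering pair, then every uniform hypergraph $H$ with no $F$ trace satisfies
\[|H|\le C\sum_{s=0}^{k-2}\sh_s(H),\]
where $C$ depends only on $k$. In particular $\max_r\ex(n,\Tr{F}{r})=O(n^{k-2})$.
\item[(b)] Otherwise $\max_r\ex(n,\Tr{F}{r})=\Theta(n^{k-1})$.
\end{itemize}
\end{thm}

We also obtain a version of~\eqref{eq:FL} with constants independent of $r$, and for forbidden hypergraphs as well as graphs. A \emph{complex} is a hypergraph closed under taking subsets. Let $f_s(N,F)$ be the maximum number of edges of size $s$ in a complex on at most $N$ vertices with no $F$ trace. (Tur\'an problems for complexes are studied in~\cite{CPS}.) If $F$ is a graph without isolated vertices and $s\ge1$, then $f_s(N,F)=\ex(N,K_s,F)$, as one sees by passing between a graph and its complex of cliques.

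\begin{thm}\label{thm:general}
Let $F$ be a hypergraph on $k\ge2$ vertices, let $2k\le r\le n/2$, and put
\[\Phi=\sum_{s=0}^{k-1}r^sf_s\big(\lfloor kn/r\rfloor,F\big).\]
Then $\ex(n,\Tr{F}{\le r})=O_k(\Phi)$. If $F$ has no nested pair, then
\[\ex(n,\Tr{F}{\le r})=\Theta_k(\Phi)\qquad\text{and}\qquad \ex(n,\Tr{F}{r})=\Omega_k(\Phi/r).\]
\end{thm}

A graph of minimum degree at least two has no nested pair, so the last statement applies to all such graphs. The first statement removes the $\ep$ from Wu's general theorem in this range of $r$. For $K_{2,t}$ we will see that $\Phi$ has order $r^{t-1/2}n^{3/2}$. Thus an argument using only an upper bound on the edge sizes must miss Theorem~\ref{thm:main} by a factor of $r$.

Our last result treats the opposite regime, in which $r$ is fixed and $t$ grows. The case $r=3$ is the main asymptotic result of~\cite{LS}.

\begin{thm}\label{thm:larget}
For every $r\ge3$,
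\[\lim_{t\to\infty}\liminf_{n\to\infty}\frac{\ex(n,\Tr{K_{2,t}}{r})}{t^{r-3/2}n^{3/2}}=\lim_{t\to\infty}\limsup_{n\to\infty}\frac{\ex(n,\Tr{K_{2,t}}{r})}{t^{r-3/2}n^{3/2}}=\frac1{r!}.\]
\end{thm}

\section{Main Lemmas and the Proofs of Theorems~\ref{thm:main}, \ref{thm:dich} and~\ref{thm:general}}

For $j\ge1$ we define two hypergraphs on the vertex set $\{a,c\}\cup[j]$. The edges of $F_j^0$ are all sets containing at most one of $a,c$. The edges of $F_j^1$ are all sets containing at least one of $a,c$. Most of our work goes into the first of the following four lemmas.

\begin{lem}\label{lem:key}
For every $j\ge1$ there is a constant $C$ such that every uniform hypergraph $H$ with no $F_j^0$ trace and no $F_j^1$ trace satisfies $|H|\le C\sum_{s=0}^j\sh_s(H)$.
\end{lem}

\begin{lem}\label{lem:sample}
Let $H$ be an $n$-vertex hypergraph with no $F$ trace whose edges have size at most $r$. For $1\le s\le N\le n$,
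\[\sh_s(H)\le \Big(\frac{2sn}{N}\Big)^s\,2^{2^srN/n}\,f_s(N,F).\]
\end{lem}

\begin{lem}\label{lem:blow}
Let $F$ have at least two vertices and no nested pair. If $\ell\ge1$, $s\ell\le r$ and $N\ell+r\le n$, then
\[\ex(n,\Tr{F}{\le r})\ge \ell^sf_s(N,F)\qquad\text{and}\qquad \ex(n,\Tr{F}{r})\ge \frac{\ell^sf_s(N,F)}{r+1}.\]
\end{lem}

\begin{lem}\label{lem:cliques}
For $t\ge2$ and $N\ge t+1$ we have $\ex(N,K_{t+1},K_{2,t})=\Omega_t(N^{3/2})$.
\end{lem}

We first deduce the three theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $F$ has an independent pair, then it is isomorphic to a subhypergraph of $F^0_{k-2}$. If it has a covering pair, then it is isomorphic to a subhypergraph of $F^1_{k-2}$. So (a) follows from Lemma~\ref{lem:key}.

The upper bound in (b) follows from~\eqref{eq:pajor}. For the lower bound, let $H$ be the balanced complete $(k-1)$-partite $(k-1)$-uniform hypergraph. Among any $k$ vertices, two lie in the same part, and these form an independent pair. So $H$ has no $F$ trace if $F$ has no independent pair. If $F$ has no covering pair, use the complements of the edges of $H$.
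\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N=\lfloor kn/r\rfloor$, so that $2k\le N\le n$ and $kn/(2r)\le N\le kn/r$. Let $H$ have $n$ vertices, edges of size at most $r$, and no $F$ trace. Lemma~\ref{lem:sample} gives
\begin{equation}\label{eq:sh}
\sh_s(H)\le (4r)^s\,2^{2^sk}\,f_s(N,F)\qquad\text{for } 1\le s\le k-1.
\end{equation}
Also $\sh_0(H)\le1=f_0(N,F)$, and no set of size $k$ is shattered. The upper bound now follows from~\eqref{eq:pajor}.

For the lower bounds, choose $s$ giving the largest term of $\Phi$. Apply Lemma~\ref{lem:blow} with $\ell=\lfloor r/(2k)\rfloor\ge r/(4k)$. Its hypotheses hold because $s<k$, $N\ell\le n/2$ and $r\le n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=t+2$. All implied constants in this proof depend only on $t$. We may assume $n\ge4k$, since $1\le\ex(n,\Tr{K_{2,t}}{r})\le2^n$.

Let $H$ be $r$-uniform on $n$ vertices with no $K_{2,t}$ trace. Put $r'=\max\{r,2k\}=\Theta(r)$. By~\eqref{eq:sh} with $r'$ in place of $r$, together with~\eqref{eq:cliques},
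\[\sh_s(H)=O\big(r^s(n/r)^{3/2}\big)\qquad\text{for } 0\le s\le t.\]
The part of size two in $K_{2,t}$ is both an independent pair and a covering pair. So Theorem~\ref{thm:dich}(a) gives $|H|=O(r^t(n/r)^{3/2})$, which is the upper bound.

If $r\ge2k$, then by Lemma~\ref{lem:cliques} the term $s=t+1$ of $\Phi$ is $\Omega(r^{t+1}(n/r)^{3/2})$, and the lower bound follows from Theorem~\ref{thm:general}. If $r<2k$, apply Lemma~\ref{lem:blow} with $\ell=1$, $s=2$ and $N=n-r$, and use $\ex(N,K_{2,t})=\Omega(N^{3/2})$.
\end{proof}

In Section~\ref{sec:cubes} we prove Lemma~\ref{lem:sample} and develop the tools for Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:constr} contains the constructions, including Lemmas~\ref{lem:blow} and~\ref{lem:cliques}. Theorem~\ref{thm:larget} is proved in Section~\ref{sec:larget}. Throughout, $\triangle$ denotes symmetric difference and $\log$ the natural logarithm.

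\section{Shattered Sets and Cubes}\label{sec:cubes}

We begin with Lemma~\ref{lem:sample}. Its proof is a sampling argument of the type introduced by Clarkson and Shor~\cite{CS}. Random restrictions are also used in~\cite{wu}, where they are applied to the edges rather than to the shattered sets.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Choose a uniformly random $N$-set $R_0\sub V(H)$. Form $R$ by keeping each vertex of $R_0$ independently with probability $1/2$. Then
\[\Delta=\{S\sub R: 2^S\sub H|_R\}\]
is a complex on $R$. It is contained in $H|_R$, so it has no $F$ trace. Hence it has at most $f_s(N,F)$ edges of size $s$.

Let $S$ be a shattered $s$-set. Fix $2^s$ edges that shatter it, and let $W$ be their union with $S$ removed, so that $|W|\le2^sr$. If $S\sub R$ and $W\cap R=\emptyset$, then $S\in\Delta$. We have
\[\Pr(S\sub R_0)=\binom Ns\Big/\binom ns\ge \Big(\frac N{sn}\Big)^s.\]
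Conditioned on $S\sub R_0$, the mean of $|W\cap R_0|$ is at most $2^srN/n$. By Jensen's inequality,
\[\Pr(S\in\Delta)\ge \Big(\frac N{sn}\Big)^s\,\E\big[2^{-s-|W\cap R_0|}\;\big|\;S\sub R_0\big]\ge\Big(\frac{N}{2sn}\Big)^s2^{-2^srN/n}.\]
Summing over $S$ proves the lemma.
\end{proof}

We turn to the tools for Lemma~\ref{lem:key}. The first is a truncated form of~\eqref{eq:pajor}, closely related to the order shattering of Anstee, R\'onyai and Sali~\cite{ARS}. Suppose $V(H)$ is linearly ordered. For a nonempty set $T$, let $R_T$ be the set of vertices that precede every vertex of $T$, and define
\[D_T(H)=\big\{A\sub R_T:\ \{E\in H:E\cap R_T=A\}\text{ shatters }T\big\}.\]

\begin{lem}\label{lem:count}
For every hypergraph $H$ with ordered vertex set and every $j\ge1$,
\[|H|\le\sum_{s=0}^{j-1}\sh_s(H)+\sum_{|T|=j}|D_T(H)|.\]
\end{lem}

\begin{proof}
For $|S|<j$, let $w_H(S)$ be $1$ if $H$ shatters $S$ and $0$ otherwise. For $|S|=j$, let $w_H(S)=|D_S(H)|$. We prove $|H|\le\sum_{|S|\le j} w_H(S)$ by induction on the number of vertices. It is clear when there are none.

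Let $v$ be the first vertex. Define hypergraphs on $V(H)\sm\{v\}$ by
\[H_0=\{E\in H:v\notin E\},\qquad H_1=\{E\sm\{v\}:v\in E\in H\}.\]
Let $S\sub V(H)\sm\{v\}$. If $|S|=j$, then $v\in R_S$ and $w_{H_0}(S)+w_{H_1}(S)=w_H(S)$. If $|S|<j$, then
\[w_{H_0}(S)+w_{H_1}(S)\le w_H(S)+w_H(S\cup\{v\}).\]
Indeed, if one of $H_0,H_1$ shatters $S$, then so does $H$. If both do, then $H$ also shatters $S\cup\{v\}$, which gives $w_H(S\cup\{v\})=1$; for $|S|=j-1$ this holds because $R_{S\cup\{v\}}=\emptyset$. Summing over $S$ and using $|H|=|H_0|+|H_1|$ completes the induction.
\end{proof}

The second tool says that an edge can be approximately recovered from its trace on a random set. It is the one-inclusion algorithm of Haussler, Littlestone and Warmuth~\cite{HLW}. We derive it from the following bound in their paper: if a family $\mathcal A$ shatters no $(d+1)$-set, then at most $d|\mathcal A|$ pairs of members of $\mathcal A$ differ in exactly one element.

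\begin{lem}\label{lem:predict}
Let $H$ be a hypergraph on an $n$-set $V$ that shatters no $(d+1)$-set. There are sets $h(R,A)\sub V$, defined for all $R\sub V$ and $A\in H|_R$, with the following property. For every $E\in H$ and $1\le m\le n$, a uniformly random $m$-set $R$ satisfies
\[\E\,|E\triangle h(R,E\cap R)|\le dn/m.\]
\end{lem}

\begin{proof}
For $S\sub V$, let $G_S$ be the graph on $H|_S$ in which two sets are adjacent when they differ in exactly one element. By the bound above, every subgraph of $G_S$ with $p$ vertices has at most $dp$ edges. By Hall's theorem, we can fix an orientation of $G_S$ with all out-degrees at most $d$.

Let $A\in H|_R$ and $v\notin R$. At least one of $A$ and $A\cup\{v\}$ belongs to $H|_{R\cup\{v\}}$. If only one does, call it $A_v$. If both do, let $A_v$ be the head of the arc between them in $G_{R\cup\{v\}}$. Put $h(R,A)=A\cup\{v\notin R:v\in A_v\}$.

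Suppose $v\in E\triangle h(R,E\cap R)$. Then $v\notin R$, and for $S=R\cup\{v\}$ the graph $G_S$ has an arc from $E\cap S$ to $(E\cap S)\triangle\{v\}$. For given $E$ and $S$, this happens for at most $d$ vertices $v$. So the expectation is at most $d\binom n{m+1}/\binom nm\le dn/m$.
\end{proof}

The third tool is the only place where uniformity is used. A \emph{cube on $T$} is a family $Q$ of $2^{|T|}$ edges of $H$ that shatters $T$. Let
\[\var(Q)=\bigcup Q\sm\bigcap Q,\]
and call $|\var(Q)|$ the \emph{spread} of $Q$. Note that $T\sub\var(Q)$. We say that $Q$ has \emph{value} $1$ at a vertex $v$ if $v\in\bigcap Q$, and value $0$ if $v\notin\bigcup Q$. If $R\cap\var(Q)=\emptyset$, we say that $Q$ is \emph{constant on $R$}, and we call the common intersection of its edges with $R$ its \emph{trace on $R$}.

Suppose $|T|=j$ and $H$ has no $F_j^0$ or $F_j^1$ trace. Then
\begin{equation}\label{eq:star}
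\begin{gathered}
\text{no three cubes on $T$ have the values $10$, $01$, $00$,}\\
\text{or the values $10$, $01$, $11$, at a pair of vertices $(a,c)$.}
\end{gathered}
\end{equation}
Indeed, the edges of three such cubes would give $F_j^0$ or $F_j^1$ as a trace on $T\cup\{a,c\}$.

\begin{lem}\label{lem:local}
Let $H$ be uniform with no $F_j^0$ or $F_j^1$ trace, let $T$ be a $j$-set, and let $\rho\ge1$. There is a set $X=X(T,\rho)$ of at most $34\rho$ vertices with the following property. For every $R\sub V(H)\sm T$, the cubes on $T$ that have spread at most $\rho$ and are constant on $R$ have at most $2(|X\cap R|+1)$ different traces on $R$.
\end{lem}

\begin{proof}
We may assume that $\rho$ is an integer. In this proof, ``cube'' means a cube on $T$ of spread at most $\rho$. Choose an edge $E(Q)$ from each cube $Q$. Call $Q$ and $Q'$ \emph{close} if $|E(Q)\sm E(Q')|\le3\rho$. Since $H$ is uniform, this relation is symmetric.

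We claim that among any three cubes, some two are close. Suppose this fails for $Q,Q',Q''$, and let $W=\var(Q)\cup\var(Q')\cup\var(Q'')$, so that $|W|\le3\rho$. Each vertex outside $W$ has a word in $\{0,1\}^3$ listing the three values at that vertex. For each of the six ordered pairs of these cubes, some vertex outside $W$ has value $1$ in the first cube and $0$ in the second. A nonconstant word serves exactly two ordered pairs, so at least three different nonconstant words occur. Two of them have the same number of ones. Up to reordering the cubes, these are $100$ and $010$, or $101$ and $011$. Both cases contradict~\eqref{eq:star}, which proves the claim.

Take a maximal family of cubes no two of which are close. It has at most two members, and every cube is close to one of them. Fix a member $P$ of this family.

Let $X_P^+$ be the set of vertices $a$ at which $P$ has value $0$ and some cube close to $P$ has value $1$. For each such $a$, fix one such cube $Q_a$. Form a digraph on $X_P^+$ with an arc from $a$ to $c\ne a$ whenever $c\in\bigcup Q_a$. The vertex $a$ and all its out-neighbors lie in
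\[\big(E(Q_a)\sm E(P)\big)\cup\var(Q_a),\]
so all out-degrees are at most $4\rho-1$. If $|X_P^+|\ge8\rho$, there are fewer arcs than pairs, and so some two vertices $a,c$ have no arc between them. Then $Q_a,Q_c,P$ have values $10,01,00$ at $(a,c)$, contrary to~\eqref{eq:star}. Thus $|X_P^+|<8\rho$.

Similarly, let $X_P^-$ be the set of vertices $a$ at which $P$ has value $1$ and some cube $Q_a$ close to $P$ has value $0$. Now draw an arc from $a$ to $c\neq a$ whenever $c\notin\bigcap Q_a$. The vertex $a$ and its out-neighbors lie in $(E(P)\sm E(Q_a))\cup\var(Q_a)$. Two vertices with no arc between them would give the values $01,10,11$. So $|X_P^-|<8\rho$.

Let $X$ be the union of $X_P^+\cup X_P^-\cup\var(P)$ over the at most two choices of $P$. Then $|X|\le34\rho$. Given $R$, let $\mathcal D$ be the family of traces on $R$ of the cubes that are constant on $R$. By~\eqref{eq:star}, $\mathcal D$ shatters no pair, so~\eqref{eq:pajor} shows that it has at most $|X\cap R|+1$ different traces on $X\cap R$. On $R\sm X$, a cube that is constant on $R$ and close to $P$ has the same values as $P$. So $\mathcal D$ has at most two different traces on $R\sm X$. Therefore $|\mathcal D|\le2(|X\cap R|+1)$.
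\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We will apply Lemma~\ref{lem:count} with a random order. After discarding some edges, every cube that is constant on the first $m$ vertices will have spread $O((n/m)^{3/2})$. Lemma~\ref{lem:local} then bounds the mean of $|D_T|$ by a constant.

Let $H$ be a uniform hypergraph on an $n$-set $V$ with no $F_j^0$ or $F_j^1$ trace. We may assume that $H$ is nonempty. We may also assume $n>2j$, since otherwise $|H|\le4^j\sh_0(H)$. Put $d=j+1$. As $H$ shatters no $(d+1)$-set, we can fix the sets $h(R,A)$ of Lemma~\ref{lem:predict}. We also fix all the sets $X(T,\rho)$ of Lemma~\ref{lem:local}. These choices depend only on $H$.

Order $V$ uniformly at random, and let $R_m$ be the set of the first $m$ vertices. For $E\in H$ define
\[Z(E)=\sum_{i\ge0:\,2^i\le n}\Big(\frac{2^i}{n}\Big)^{3/2}\,\big|E\triangle h(R_{2^i},E\cap R_{2^i})\big|.\]
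By Lemma~\ref{lem:predict},
\[\E Z(E)\le d\sum_{i\ge0:\,2^i\le n}\Big(\frac{2^i}n\Big)^{1/2}\le\frac{d}{1-2^{-1/2}}<4d.\]
Let $H'=\{E\in H:Z(E)\le8d\}$. By Markov's inequality,
\begin{equation}\label{eq:half}
\E|H'|\ge|H|/2.
\end{equation}

Let $1\le m\le n$, and choose $i$ with $2^i\le m<2^{i+1}$. Suppose that $Q\sub H'$ is a cube on a $j$-set and that $Q$ is constant on $R_m$. Its edges have a common trace $A$ on $R_{2^i}$. Each of them differs from the single set $h(R_{2^i},A)$ in at most $8d(n/2^i)^{3/2}\le23d(n/m)^{3/2}$ vertices. Every vertex of $\var(Q)$ lies in one of these $2^j$ symmetric differences. So $Q$ has spread at most
\[\rho_m:=K(n/m)^{3/2},\qquad\text{where } K=23d\,2^j.\]

Now fix a $j$-set $T$. If $H$ does not shatter $T$, then $D_T(H')$ is empty. If $R_T=\emptyset$, then $|D_T(H')|\le1$. If $|R_T|=m\ge1$, then $R_T=R_m$, and each member of $D_T(H')$ is the trace on $R_m$ of a cube $Q\sub H'$ on $T$ that is constant on $R_m$. Such a cube has spread at most $\rho_m$, so Lemma~\ref{lem:local} gives
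\begin{equation}\label{eq:DT}
|D_T(H')|\le2+2\,|X(T,\rho_m)\cap R_T|.
\end{equation}

The event $|R_T|=m$ requires the vertex in position $m+1$ to lie in $T$, so it has probability at most $j/n$. Conditioned on this event, $R_T$ is a uniformly random $m$-subset of $V\sm T$. The set $X(T,\rho_m)$ does not depend on the order, and $n-j\ge n/2$. Hence
\[\E\Big[\,|X(T,\rho_m)\cap R_T|\ \Big|\ |R_T|=m\Big]\le34\rho_m\cdot\frac m{n-j}\le68K\Big(\frac nm\Big)^{1/2}.\]
Since $\sum_{m=1}^n(n/m)^{1/2}\le2n$, inequality~\eqref{eq:DT} yields
\[\E|D_T(H')|\le2+\frac{2j}n\sum_{m=1}^n68K\Big(\frac nm\Big)^{1/2}\le2+272jK.\]

Finally, apply Lemma~\ref{lem:count} to $H'$ and take expectations. By~\eqref{eq:half} and $\sh_s(H')\le\sh_s(H)$,
\[\frac{|H|}2\le\sum_{s=0}^{j-1}\sh_s(H)+(2+272jK)\,\sh_j(H).\]
This proves Lemma~\ref{lem:key}.\qed

\section{Constructions}\label{sec:constr}

To prove Lemma~\ref{lem:blow} we replace each vertex of a complex by a chain. Wu~\cite{wu} used this construction on the triangles of a $C_4$-free graph for the lower bound in Theorem~\ref{thm:wu}.

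\begin{proof}[Proof of Lemma~\ref{lem:blow}]
Let $\Delta$ be a complex attaining $f_s(N,F)$. For each $s$-set $\sigma\in\Delta$ and each function $g:\sigma\to[\ell]$, take the edge
\[\{(u,i):u\in\sigma,\ 1\le i\le g(u)\}\sub V(\Delta)\times[\ell].\]
This gives a hypergraph $H$ with $\ell^sf_s(N,F)$ edges, each of size at most $r$. At least a $1/(r+1)$ fraction of these edges have the same size $r_0$. Adding the same $r-r_0$ new vertices to each of them gives an $r$-uniform hypergraph $H^*$. Add isolated vertices to both hypergraphs to reach $n$ vertices.

Suppose that $H$ or $H^*$ contains $F$ as a trace on a set $S$. Then $S$ contains no nested pair of that hypergraph. A vertex lying in all edges or in none is nested with every other vertex, and $(u,i)$ is nested with $(u,i')$. So $S$ consists of vertices $(u,i)$ with distinct first coordinates. The first coordinates of each edge of the copy of $F$ form a subset of some $\sigma\in\Delta$, and hence an edge of $\Delta$. Thus $\Delta$ contains $F$ as a trace, a contradiction.
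\end{proof}

We next need $K_{2,t}$-free graphs with many large cliques. We modify the parabola construction of Timmons~\cite{timmons} (see also~\cite{TV}), which is the case $\theta=0$ below. In that construction two vertices can have two common neighbors in each class. We reduce the total number of common neighbors in two different ways.

Let $m\ge3$, let $p>m$ be a prime, and let $A\sub\FF_p$ and $\theta\in\FF_p$. Let $G(A,\theta)$ be the graph on $[m]\times\FF_p^2$ formed by the cliques
\[\big\{(i,\ x+ia,\ y+ia^2+i^2\theta a):i\in[m]\big\},\qquad x,y\in\FF_p,\ a\in A.\]
We call the first coordinate of a vertex its \emph{class}. Two vertices of a clique determine $a$, and then $x$ and $y$. So these $p^2|A|$ cliques are edge-disjoint.

Consider distinct vertices $(i,x,y)$ and $(h,x+X,y+Y)$. Their common neighbors in a class $j\notin\{i,h\}$ correspond to the solutions $(a,b)\in A^2$ of
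\begin{equation}\label{eq:system}
\begin{aligned}
(j-i)a+(h-j)b&=X,\\
(j-i)\big(a^2+(i+j)\theta a\big)+(h-j)\big(b^2+(j+h)\theta b\big)&=Y.
\end{aligned}
\end{equation}
When $i=h$, this system becomes
\begin{equation}\label{eq:same}
(j-i)(a-b)=X,\qquad X\big(a+b+(i+j)\theta\big)=Y.
\end{equation}
Here $(X,Y)\ne(0,0)$, so a solution requires $X\ne0$. Then $a-b$ and $a+b$ are determined. Thus two vertices in the same class have at most one common neighbor in each other class.

\begin{proof}[Proof of Lemma~\ref{lem:cliques}]
Let $m=t+1$. A single $K_m$ is $K_{2,t}$-free, so we may assume that $N$ is large. Choose a prime $p$ with $\frac12\sqrt{N/m}\le p\le\sqrt{N/m}$. Put $L=\lfloor p/(2m)\rfloor$, $A=\{1,\dots,L\}$ and $\theta=2L$. Then $G(A,\theta)$ has at most $N$ vertices and at least $p^2L=\Omega_t(N^{3/2})$ copies of $K_m$. It remains to show that any two vertices have at most $m-2=t-1$ common neighbors.

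For $a_1,a_2,a_3,a_4\in A$ and any integer $z$ with $0<|z|<m$, we have
\begin{equation}\label{eq:gap}
a_1+a_2-a_3-a_4\not\equiv z\theta\pmod p.
\end{equation}
Indeed, the left side is an integer of absolute value less than $2L$, while $2L\le|z\theta|\le2L(m-1)$. So the two sides are different integers that differ by less than $2Lm\le p$.

Suppose $i=h$. If $(a,b)$ and $(a',b')$ solve~\eqref{eq:same} for different classes $j$ and $j'$, then $a+b-a'-b'=(j'-j)\theta$, contrary to~\eqref{eq:gap}. So there is at most one common neighbor in total.

Suppose $i\ne h$, and that $(a,b)\ne(a',b')$ solve~\eqref{eq:system} for the same $j$. The first equation gives $(j-i)(a-a')=-(h-j)(b-b')\ne0$. Subtracting the two instances of the second equation and dividing by this quantity gives $a+a'-b-b'=(h-i)\theta$, again contrary to~\eqref{eq:gap}. So there is at most one common neighbor in each of the $m-2$ other classes.
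\end{proof}

For Theorem~\ref{thm:larget} we cannot afford to shrink $A$. Instead we choose $p$ so that~\eqref{eq:system} is solvable for only about half of the classes.

\begin{lem}\label{lem:paley}
Fix an odd prime $m$. As $n\to\infty$, there is a $K_{2,m}$-free graph on at most $n$ vertices with $(1-o(1))(n/m)^{3/2}$ edge-disjoint copies of $K_m$.
\end{lem}

\begin{proof}
By the prime number theorem for arithmetic progressions, there is a prime $p\equiv m\pmod{8(m-1)!}$ with $p\le\sqrt{n/m}$ and $p=(1-o(1))\sqrt{n/m}$. Let $\chi_p$ and $\chi_m$ be the Legendre symbols modulo $p$ and $m$. By quadratic reciprocity and its supplements, they agree at $-1$ and at all primes less than $m$. Hence $\chi_p(z)=\chi_m(z)$ for all integers $z$ with $|z|<m$.

The graph $G(\FF_p,0)$ has $p^3$ edge-disjoint copies of $K_m$. Two vertices in the same class have at most $m-1$ common neighbors, by~\eqref{eq:same}. Suppose $i\ne h$, and put $W=(h-i)Y-X^2$, which does not depend on $j$. Every solution of~\eqref{eq:system} satisfies
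\[(j-i)(h-j)(a-b)^2=W,\]
and $a-b$ together with the first equation determines $(a,b)$. So the number of common neighbors is at most
\[\sum_{j\in[m]\sm\{i,h\}}\Big(1+\chi_p(W)\,\chi_p\big((j-i)(h-j)\big)\Big)=m-2+\chi_p(W)\sum_{j\in[m]}\chi_m\big((j-i)(h-j)\big).\]
The last sum is a standard character sum and equals $-\chi_m(-1)$. So there are at most $m-1$ common neighbors.
\end{proof}

\section{Proof of Theorem~\ref{thm:larget}}\label{sec:larget}

Fix $r\ge3$. For the lower bound, let $m$ be the largest prime not exceeding $t$, so that $m=(1-o(1))t$ as $t\to\infty$. By~\eqref{eq:chain} and Lemma~\ref{lem:paley}, for large $t$,
\[\liminf_{n\to\infty}\frac{\ex(n,\Tr{K_{2,t}}{r})}{n^{3/2}}\ge\binom mr m^{-3/2}=\Big(\frac1{r!}-o(1)\Big)t^{r-3/2}.\]

For the upper bound, let $t$ be large in terms of $r$, and let $n$ be large in terms of $t$. Implied constants depend only on $r$. Let $H$ be an $n$-vertex $r$-uniform hypergraph with no $K_{2,t}$ trace, and put
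\[\ep=\sqrt{(\log t)/t},\qquad \delta=\lceil\ep t\rceil+1.\]
We combine the deletion of sets of small co-degree, as in~\cite{FL}, with a random choice modeled on the dominated sets of~\cite{LS}.

Lemma~\ref{lem:sample} with $N=n$, together with~\eqref{eq:cliques}, gives
\[\sh_s(H)=O(t^{s-3/2}n^{3/2})\qquad\text{for } 2\le s\le r-1.\]
Let $H_1$ be the family of $r$-sets shattered by $H$. These are edges of $H$. While some $(r-1)$-set lies in at least one but fewer than $\delta$ of the remaining edges of $H_1$, delete those edges. Call the resulting hypergraph $H_2$. Each $(r-1)$-set used in this process is shattered by $H$ and is used only once. So~\eqref{eq:pajor} gives
\begin{equation}\label{eq:H2}
|H|\le|H_2|+\delta\,\sh_{r-1}(H)+\sum_{s=0}^{r-1}\sh_s(H)=|H_2|+O\big(\ep\, t^{r-3/2}n^{3/2}\big).
\end{equation}

Let $G$ be the graph of all pairs contained in an edge of $H_2$.

\begin{lem}\label{lem:codeg}
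Any two vertices $x,y$ have at most $(1+O(\ep))t$ common neighbors in $G$.
\end{lem}

\begin{proof}
Let $S$ be the set of common neighbors. Let $B_1,\dots,B_{r-2}$ be independent random subsets of $V(H)\sm\{x,y\}$, each containing each vertex independently with probability $\ep$, and let $B$ be their union. Call $u\in S$ \emph{usable} if $u\notin B$ and $H_2$ has edges $E,E'$ with $E\sm B=\{x,u\}$ and $E'\sm B=\{y,u\}$. If $U$ is a set of $t$ usable vertices, then these edges form a $K_{2,t}$ trace on $\{x,y\}\cup U$. So there are always fewer than $t$ usable vertices.

Fix $u\in S$ and an edge $\{x,u,w_1,\dots,w_{r-2}\}$ of $H_2$. For $i=1,\dots,r-2$ in turn, try to replace $w_i$ by a vertex of $B_i$ (possibly $w_i$ itself) so that the result is still an edge of $H_2$. At each step, at least $\delta-1$ vertices outside $\{x,y\}$ complete the current $(r-1)$-set to an edge of $H_2$. Since $B_i$ is independent of the earlier steps, step $i$ fails with probability at most $(1-\ep)^{\delta-1}\le e^{-\ep^2t}=1/t$. The same argument applies with $y$ in place of $x$. Thus $u$ is usable with probability at least $1-r\ep-2r/t$. Taking expectations gives $(1-r\ep-2r/t)|S|<t$.
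\end{proof}

By Lemma~\ref{lem:codeg}, $G$ is $K_{2,t'}$-free for some $t'=(1+O(\ep))t$. Every edge of $H_2$ is an $r$-clique of $G$, so~\eqref{eq:cliques} and~\eqref{eq:H2} give
\[|H|\le\Big(\frac1{r!}+O\Big(\sqrt{\frac{\log t}t}\Big)\Big)t^{r-3/2}n^{3/2}.\]
This completes the proof of Theorem~\ref{thm:larget}.\qed

\section{Concluding remarks}

We have found the order of the coefficient of $n^{3/2}$ in $\ex(n,\Tr{C_4}{r})$, but not its exact value for any fixed $r\ge3$, and we do not prove that the limit asked for in~\cite{LS} exists. Nor do our methods decide whether $\ex(n,\Ber{C_4}{r})$ has order $n^{3/2}$ for large $r$, since the chain construction contains many Berge cycles.

For a hypergraph $F$ with no nested pair, Theorem~\ref{thm:general} places $\ex(n,\Tr{F}{r})$ between constant multiples of $\Phi/r$ and $\Phi$. Both extremes occur. The first is the truth for $K_{2,t}$, by Theorem~\ref{thm:main}. The second is the truth for $K_k$ with $k\ge 3$: here $\Phi=\Theta(n^{k-1})$, and one can add $r-k+1$ common vertices to the edges of a complete $(k-1)$-partite $(k-1)$-uniform hypergraph. It would be interesting to find the correct order for longer cycles and for $K_{s,t}$ with $s\ge3$.

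Finally, uniformity enters Lemma~\ref{lem:key} only through the identity $|E\sm E'|=|E'\sm E|$. We do not know whether Theorem~\ref{thm:dich}(a) holds for all antichains.

\end{document}
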